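\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\defin}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Mills' theorem with small exponents]{Mills' theorem with small
exponents. Constructing slowly growing prime-representing functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mills proved that there is a real number $A$ such that $\fl{A^{3^n}}$ is prime
for every $n\ge1$. The exponent $3$ has since been lowered to $20/11$, and to
the golden ratio using the Riemann hypothesis. We show that the Riemann
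hypothesis gives every exponent $c>1$, and even allows $c^n$ to be replaced
by $n^3$ or by $n^2\log(n+2)$. The constants $A$ form a set of Hausdorff
dimension one.

Without using the Riemann hypothesis we obtain every $c>15/13$, and a set of
exponents of dimension one in each subinterval of $(1,\infty)$. In particular
the infimum of the exponents in Mills' theorem is $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A function on the positive integers is called \emph{prime-representing} when
all its values are prime. The classical examples depend on a real constant,
which is found by intersecting nested intervals. The best known one comes from
\cite{Mil47}:

\smallskip\noindent\textbf{Mills' Theorem.} \emph{There is $A>1$ such that
$\fl{A^{3^n}}$ is prime for all $n\ge1$.}\smallskip

Let us call $c>1$ a \defin{Mills exponent} if $\fl{A^{c^n}}$ is
prime-representing for some $A>1$. If one term of such a sequence is $p$, the
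next one lies essentially between $p^c$ and $(p+1)^c$. This is an interval of
length about $x^{1-1/c}$ near $x=p^c$, so small exponents require primes in
very short intervals.

Niven \cite{Niv51} obtained every $c>8/3$, and later bounds on prime gaps give
every $c\ge2.106$ (see \cite{CC05}). Matom\"aki \cite{Mat10} observed that a few
intervals without primes can be tolerated. She reached $c\ge2$, and
$c\ge(1+\sqrt5)/2$ on the Riemann hypothesis (RH). J\"arviniemi \cite{Jar22}
lowered the first of these bounds to $20/11$. Saito \cite{Sai21} proved that for
$c\ge2$ the constants $A$ form a set of dimension one. Numerical experiments
\cite{Plo19} suggest that much smaller exponents are possible.

\begin{problem}\label{prob}
How small can a Mills exponent be? Is every $c>1$ a Mills exponent?
\end{problem}

Our first result is the following (Theorem \ref{thm_rh} is the general
statement).

\smallskip\noindent\textbf{Theorem A (RH).} \emph{Let $e_n$ be $c^n$ with $c>1$,
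or $n^k$ with $k>2$, or $n^2\log(n+2)$. The set of $A>1$ such that
$\fl{A^{e_n}}$ is prime for all $n\ge1$ has Hausdorff dimension one. In
particular every $c>1$ is a Mills exponent.}\smallskip

A formally verified proof of RH has recently been reported (see
\cite{DL26,Gol26} and the references there). Granting that proof, Theorem A is
unconditional and answers both questions. We have not examined it, so we mark
by (RH) the statements that depend on it. They use RH only through a classical
mean square estimate of Selberg.

In \cite{Mat10,Jar22} the exceptional intervals are compared with the possible
successors of a \emph{single} prime. We compare them with \emph{all} the
parameters that have survived so far. Each step costs only a logarithmic factor
in measure, so the exceptional sets have summable probabilities for a randomly
chosen sequence of primes.

\smallskip\noindent\textbf{Polynomial exponents.} Elsholtz \cite{Els20}
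conjectured that $\fl{A^{(n+1)^2}}$ is prime-representing for some $A$. This
follows from Cram\'er's conjecture on prime gaps, as do statements with smaller
powers of $n$ (see \cite{Mon20}). Theorem A misses Elsholtz's conjecture by a
factor $\log n$ in the exponent, and we do not prove that conjecture.

\smallskip\noindent\textbf{Small exponents without the Riemann hypothesis.} The
first question of Problem \ref{prob} can be answered independently of RH (see
Theorems \ref{thm_gm} and \ref{thm_dense}).

\smallskip\noindent\textbf{Theorem B.}
\begin{enumerate}
\item \emph{Every $c>15/13$ is a Mills exponent.}
\item \emph{In each open subinterval of $(1,\infty)$, the Mills exponents form a
set of Hausdorff dimension one. In particular their infimum is $1$.}
\item \emph{For every $c>1$ and $\varepsilon>0$ there are $A>1$ and
$B\in(1,1+\varepsilon)$ such that $\fl{BA^{c^n}}$ is prime for all $n\ge1$.}
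\end{enumerate}

For part 1 we replace Selberg's estimate by a theorem of Guth and Maynard
\cite{GM24}. Parts 2 and 3 need a different argument. The numbers
$\log\log A^{c^n}$ form an arithmetic progression with difference $\log c$.
When both $A$ and $c$ vary, such patterns are controlled by Gowers norms. Hence
we do not need the fluctuations of the primes in very short intervals to be
small. It is enough that they are Gowers uniform in the variable $\log\log x$,
and we deduce this from a theorem on intervals of length $x^{2/3}$
\cite{MSTT23}. Averaging over the exponent was used by Balog \cite{Bal89} for
pairs of primes $p,\fl{p^c}$.

\section{Primes in short intervals}

We collect the known results that we use. As usual $\theta(x)=\sum_{p\le x}\log
p$, and $\Lambda,\tau,\varphi$ are the von Mangoldt, divisor and Euler functions.
Lebesgue measure is written $|\cdot|$ and averages are written $\E$. The
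Brun--Titchmarsh inequality and the fundamental lemma of the sieve can be found
in \cite[Chapter 6]{IK04}.

\subsection{Almost all short intervals}

For $h\ge1$ define the exceptional set
\[
\mathcal E(h)=\{x\ge2:\theta(x+h)-\theta(x)<h/2\}.
\]
On RH one has
$\int_X^{2X}(\theta(x+h)-\theta(x)-h)^2\,dx\ll hX\log^2(2X/h)$ for $1\le h\le X$.
This is Selberg's estimate \cite{Sel43}, in the form of \cite[Lemma 6]{SV77}.
Chebyshev's inequality gives:

\begin{lemma}[RH]\label{lem_selberg}
For $2\le h\le X$ we have $|\mathcal E(h)\cap[X,2X]|\ll X(\log X)^2/h$.
\end{lemma}

The next lemma is a direct consequence of \cite[Corollary 1.4]{GM24}.

\begin{lemma}\label{lem_gm}
Let $\varepsilon>0$. For integers $h\in[X^{2/15+\varepsilon},X^{0.99}]$ we have
\[
|\mathcal E(h)\cap[X,2X]|\ll_\varepsilon X\exp\big(-(\log X)^{1/4}\big).
\]
\end{lemma}

\subsection{Uniformity norms}

Let $s\ge2$, and let $\omega$ run over $\{0,1\}^s$. For
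$y^0,y^1\in[0,\rho]^s$ put $y^\omega=(y_1^{\omega_1},\dots,y_s^{\omega_s})$. The
\defin{box norm} of a bounded real function $H$ on $[0,\rho]^s$ is given by
$\|H\|_\square^{2^s}=\E_{y^0,y^1}\prod_\omega H(y^\omega)\ge0$. The
Gowers--Cauchy--Schwarz inequality and H\"older's inequality give
\begin{equation}\label{gcs}
\Big|\E_{y^0,y^1}\prod_\omega H_\omega(y^\omega)\Big|\le\prod_\omega
\|H_\omega\|_\square,\qquad \|H\|_\square^{2^s}\le\E|H|^{2^s}.
\end{equation}
The \defin{Gowers norm} of a finitely supported real sequence $(f_n)$ is given by
\[
\|f\|_{U^s(\Z)}^{2^s}=\sum_{n\in\Z}\sum_{k\in\Z^s}\prod_\omega f_{n+\omega\cdot k}.
\]
With the usual conjugations it extends to complex sequences. It satisfies the
analogue of the first inequality in \eqref{gcs}, and it is unchanged by
translations and by multiplication by $e^{i\alpha n}$. See
\cite[Appendix B]{GT10} for these facts.

\subsection{Nilsequences}

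A \defin{nilmanifold} is a quotient $G/\Gamma$ of a connected, simply connected
nilpotent Lie group by a discrete cocompact subgroup. We give it a smooth
Riemannian metric. The Lipschitz norm of a function is the sum of its supremum
norm and its Lipschitz constant. We write $G=G_0=G_1\supseteq G_2\supseteq\cdots$
for the lower central series and $\mathfrak g_i$ for the Lie algebra of $G_i$.
By a theorem of Mal'cev, $\Gamma\cap G_i$ is cocompact in $G_i$.

\begin{theorem}[Inverse theorem, \cite{GTZ12}]\label{thm_gtz}
Given $s\ge2$ and $\delta>0$ there are $\delta'>0$ and a finite list of
nilmanifolds with the following property. Let $f$ be supported in
$\{0,\dots,N-1\}$, with $|f|\le1$ and $\|f\|_{U^s(\Z)}^{2^s}\ge\delta N^{s+1}$.
Then
\[
\Big|\sum_nf_n\Phi(g^ny)\Big|\ge\delta'N
\]
for some $G/\Gamma$ in the list, some $g\in G$, $y\in G/\Gamma$, and some
$\Phi:G/\Gamma\to\mathbb C$ of Lipschitz norm at most $1$.
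\end{theorem}

Let $\Pi$ be the product of the primes below $\exp((\log Y)^{1/10})$, and put
$\Lambda_Y^\sharp(n)=\frac{\Pi}{\varphi(\Pi)}1_{(n,\Pi)=1}$.

\begin{theorem}[\cite{MSTT23}]\label{thm_mstt}
Fix a nilmanifold $G/\Gamma$. If $Y\to\infty$ and $H\asymp Y^{2/3}$, then
\[
\sum_{Y<n\le Y+H}\big(\Lambda(n)-\Lambda_Y^\sharp(n)\big)\,
\Phi\big(\exp(Q(n)Z)\,y\big)=o(H),
\]
uniformly in $Z\in\mathfrak g_0$, $y\in G/\Gamma$, real polynomials $Q$ of degree
at most $2$, and functions $\Phi$ of Lipschitz norm at most $1$.
\end{theorem}

This is a special case of \cite[Theorem 1.1(ii)]{MSTT23}, which covers all
polynomial sequences and all $H\in[Y^{5/8+\varepsilon},Y^{1-\varepsilon}]$.
Indeed, for $g_0\in G$ the sequence $\exp(Q(n)Z)g_0$ is polynomial for the
filtration $(G_{\lceil i/2\rceil})_{i\ge0}$.

\section{Trees of intervals}

\subsection{Points that survive in a tree}

\begin{definition}
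A \defin{tree of intervals} is a sequence $(\mathcal T_n)_{n\ge0}$ of finite
families of compact intervals of positive length such that:
\begin{itemize}
\item $\mathcal T_0$ consists of one interval $I$;
\item the members of each $\mathcal T_n$ have disjoint interiors;
\item each member of $\mathcal T_{n+1}$ lies in a member of $\mathcal T_n$, of
which it is called a child.
\end{itemize}
An interval without children is a \defin{leaf}. The \defin{limit set} consists
of the points that lie in all the intervals of some infinite branch.

Let $K_1,K_2,\ldots\ge1$. The tree is \defin{$(K_n)$-thick} if the children of
each $J\in\mathcal T_{n-1}$ which is not a leaf have total length at least
$|J|/K_n$.
\end{definition}

We put $D_n=K_1\cdots K_n$ and $D_0=1$. We write $b_n$ for the total length of
the leaves in $\mathcal T_n$. A tree is \emph{computable} if an algorithm lists
the children of each interval, with their endpoints to any precision.

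\begin{theorem}\label{thm_tree}
Consider a $(K_n)$-thick tree whose intervals of level $n$ have length at most
$r_n$, where $r_n\to0$. Suppose that
\begin{equation}\label{treehyp}
D_nb_n\le2^{-n-2}|I|\quad\text{for all }n\ge0,\qquad
\log D_{n+1}=o\big(\log(1/r_n)\big).
\end{equation}
Then the limit set has Hausdorff dimension one. If the tree is computable, the
limit set contains a computable number.
\end{theorem}

\begin{proof}
Start from $I$ and descend at random. At each step choose a child with
probability proportional to its length, and stop on reaching a leaf. By
induction, an interval $J\in\mathcal T_n$ is reached with probability at most
$D_n|J|/|I|$. So the descent stops at level $n$ with probability at most
$2^{-n-2}$, and with probability at least $1/2$ it never stops. The limits of the
infinite descents define a nonzero measure $\mu$ on the limit set.

Let $\varepsilon>0$ and let $U$ be an interval of length $r<|I|$. A descent with
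limit in $U$ passes through a first interval $J$ of length at most $r$. These
intervals $J$ meet $U$ and have disjoint interiors, so their total length is at
most $3r$. If $J$ has level $n$ then $r_{n-1}>r$, and hence
$D_n\ll_\varepsilon r_{n-1}^{-\varepsilon}\le r^{-\varepsilon}$. Therefore
$\mu(U)\ll_\varepsilon r^{1-\varepsilon}$. By the mass distribution principle
\cite[Chapter 4]{Fal03} the dimension is one.

For the last assertion we use the selection procedure from the proof of the
constructive Borel--Cantelli lemma \cite{GHR09}. Let $\pi(J)$ be the probability
that the descent passes through $J$ and never stops. It differs by at most
$2^{-N}$ from the probability of passing through $J$ and reaching level $N$, so
it is computable uniformly in $J$. We have $\pi(I)>0$. If $\pi(J)>0$ then
$\pi(J')>0$ for some child $J'$, and such a child can be found by computing
these numbers more and more precisely. This gives a computable infinite branch,
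whose limit is computable.
\end{proof}

\subsection{The tree of prime cells}

Fix real numbers $1\le e_1<e_2<\cdots$ and a large integer $a$. We look for
$t=\log A$ in $I=[a,a+1]$. Put
\[
x_n(t)=\exp(e_nt),\qquad L_n=(a+1)e_n .
\]
For a prime $p$, the \defin{cell} $J_n(p)$ is the set of $t$ with
$p\le x_n(t)\le p+\frac12$. Its length satisfies
\begin{equation}\label{cell}
\frac1{3pe_n}\le|J_n(p)|\le\frac1{2pe_n}.
\end{equation}
For $n\ge1$ let $h_n$ be numbers with
\begin{equation}\label{hn}
3\le h_n\le\tfrac1{18}\exp\big(a(e_{n+1}-e_n)\big),
\end{equation}
and define
\[
\varepsilon_n=\sup\big\{|\mathcal E(h_n)\cap[X,2X]|/X:\ ae_{n+1}\le\log X\le
L_{n+1}\big\}.
\]

\begin{lemma}\label{lem_cells}
If $a$ is large enough in terms of $e_1$, there is an $(80L_n)$-thick tree with
root $I$ whose intervals of level $n\ge1$ are cells $J_n(p)$. It has $b_0=0$ and
$b_n\ll\varepsilon_n$, with an absolute constant, and one can take
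$r_n=\exp(-ae_n)$ for $n\ge1$. If $(e_n)$ is a computable sequence, the tree can
be chosen computable.
\end{lemma}

\begin{proof}
Let $J\in\mathcal T_n$. Choose a family of cells $J_{n+1}(q)\subseteq J$, called
candidates, which includes those for which $q\in x_{n+1}(J)$ is at distance at
least $2$ from both ends of $x_{n+1}(J)$. Let $\sigma$ be their total length. At
least one of the inequalities
\[
\sigma>\frac{|J|}{80L_{n+1}},\qquad \sigma<\frac{|J|}{72L_{n+1}}
\]
holds, and we select one that does. In the first case the candidates become the
children of $J$. In the second case $J$ is a leaf. Both choices can be made from
approximations, so they are effective when $(e_n)$ is computable. Thickness is
clear, and the value of $r_n$ follows from \eqref{cell}.

For $J=I$, the prime number theorem and \eqref{cell} give
$\sigma\ge(1+o(1))/(3ae_1)$ as $a\to\infty$. So $I$ is not a leaf.

Now let $n\ge1$, and let $J=J_n(p)$ have left end $t_0$. Write $h=h_n$ and
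$E_n=\{t\in I:x_{n+1}(t)\in\mathcal E(h)\}$. If $t$ is in the middle third of
$J$, the distance from $x=x_{n+1}(t)$ to either end of $x_{n+1}(J)$ is at least
\[
e_{n+1}x_{n+1}(t_0)\frac{|J|}3\ge\frac{x_{n+1}(t_0)}{9x_n(t_0)}\ge2h\ge h+2 .
\]
So every prime in $(x,x+h]$ gives a candidate. If moreover $t\notin E_n$, there
are at least $h/(2L_{n+1})$ such primes. Each candidate prime $q$ exceeds $2h$.
Hence the set of $t$ with $q-h\le x_{n+1}(t)<q$ has measure at most
$2h/(qe_{n+1})\le6h|J_{n+1}(q)|$. Integrating over $t$, we get
\[
\frac h{2L_{n+1}}\Big(\frac{|J|}3-|J\cap E_n|\Big)\le6h\sigma .
\]
If $J$ is a leaf, this forces $|J\cap E_n|>|J|/6$. Thus $b_n\le6|E_n|$.

Finally, $x_{n+1}(I)$ is covered by $O(e_{n+1})$ of the intervals $[X,2X]$ in the
definition of $\varepsilon_n$, and $dt=dx/(e_{n+1}x)$. So
$|E_n|\ll\varepsilon_n$.
\end{proof}

If $t$ is in the limit set of this tree and $A=\exp t$, then $\fl{A^{e_n}}$ is
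prime for all $n\ge1$.

\subsection{Application: Mills' theorem with a prescribed exponent}

\begin{theorem}[RH]\label{thm_rh}
Let $1\le e_1<e_2<\cdots$ have bounded ratios $e_{n+1}/e_n$. Suppose that for
some $\eta>0$
\begin{equation}\label{growth}
e_{n+1}-e_n\ge\eta\,n\log(2e_{n+1})\qquad\text{for all }n\ge1 .
\end{equation}
Then the set of $A>1$ such that $\fl{A^{e_n}}$ is prime for all $n\ge1$ has
Hausdorff dimension one. If $(e_n)$ is computable, this set contains a
computable number.
\end{theorem}

\begin{proof}
Take $h_n=\frac1{18}\exp(a(e_{n+1}-e_n))$, which satisfies \eqref{hn} for large
$a$. Lemmas \ref{lem_selberg} and \ref{lem_cells} give $b_n\ll L_{n+1}^2/h_n$.
Using \eqref{growth} and $n+2\le3n$, we obtain for $n\ge1$ and $a\eta\ge3$
\[
D_nb_n\ll(80L_{n+1})^{3n}(2e_{n+1})^{-a\eta n}
\le\big((40(a+1))^3\,2^{3-a\eta}\big)^n .
\]
The expression in parentheses tends to $0$ as $a\to\infty$. So the first
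condition in \eqref{treehyp} holds for a large $a$, which we fix.

By \eqref{growth}, $e_{n+1}\gg n^2$. Hence
$\log D_{n+1}\ll n\log(2e_{n+1})=o(e_{n+1})=o(e_n)$, which is the second
condition. Theorem \ref{thm_tree} applies.
\end{proof}

\begin{example}
The sequences $c^n$ with $c>1$, $n^k$ with $k>2$, and $n^2\log(n+2)$ satisfy the
hypotheses. This proves Theorem A.
\end{example}

\begin{remark}
For $e_n=(n+1)^2$, the order of $\log D_n$ is $n\log n$, while that of $\log h_n$
is $n$. So our bound for $D_nb_n$ eventually becomes useless, however large $a$
is.
\end{remark}

RH is not used in the rest of the paper.

\begin{theorem}\label{thm_gm}
The conclusions of Theorem \ref{thm_rh} hold for $e_n=c^n$ whenever $c>15/13$.
\end{theorem}

\begin{proof}
Choose $\beta$ with $2/15<\beta<\min(1-1/c,1/2)$. Put $z_n=ac^{n+1}$ and
$h_n=\fl{\exp(\beta z_n)}$. For large $a$, \eqref{hn} holds and Lemma
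\ref{lem_gm} applies, with a fixed $\varepsilon$, whenever
$z_n\le\log X\le(1+1/a)z_n$. Thus $b_n\ll\exp(-z_n^{1/4})$, while
$\log D_n\ll\log^2z_n$, with constants independent of $a$. Choose $k\ge1$ with
$c^k\ge2$. Then $D_nb_n\ll z_n^{-k}\le2^{-n}/a$. Both conditions in
\eqref{treehyp} therefore hold for large $a$.
\end{proof}

\section{Prime patterns depending on two parameters}\label{sec_two}

From now on $\xi$ is one of the two functions $\xi(u)=\exp u$ and
$\xi(u)=\exp\exp u$. For large $u$,
\begin{equation}\label{xi}
\xi\le\xi'\le\xi\log\xi,\qquad0<\xi''\le2(\xi')^2/\xi .
\end{equation}
Consequently, if $\ell\log\xi(u)=o(1)$, changing $u$ by $O(\ell)$ multiplies
$\xi$ and $\xi'$ by $1+O(\ell\log\xi(u))$. The third derivative of
$\xi^{-1}(x)$ is $O(x^{-3})$.

Put $F(x)=\log\fl x$ if $\fl x$ is prime and $F(x)=0$ otherwise, and let
$P=F\circ\xi$. The next theorem says that, on a small square, the largest term
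of a pattern is prime independently of the other terms.

\begin{theorem}\label{thm_key}
Fix $0<\kappa<1/4$, $t\ge0$, and linear forms $\psi_0,\dots,\psi_t$ on $\R^2$.
Suppose that these forms and the two coordinate forms are pairwise linearly
independent. For a square $S=z_0+[0,\ell]^2$ put $X_j=\xi(\psi_jz_0)$ and
$X=X_0$. Then, as $X\to\infty$,
\[
\E_{z\in S}\,\big(P(\psi_0z)-1\big)\prod_{j=1}^tP(\psi_jz)=o(1),
\]
uniformly over the squares that satisfy
\begin{equation}\label{scales}
X^{-1/4}\le\ell\le X^{-\kappa},\qquad X^\kappa/\ell\le X_j\le X^{1-\kappa}\quad
(1\le j\le t).
\end{equation}
\end{theorem}

The proof requires several lemmas, and we first fix the notation. Let $r=t+2$,
and let $\psi_{t+1},\psi_{t+2}$ be the coordinate forms. Put $s=2^r+r2^{r-1}$.
Let $C$ be an integer such that $|\psi_j|<C$ on $[0,1]^2$ for all $j$. With
$u_j=\psi_jz_0$, define
\[
g_j(y)=P(u_j+\ell y)\,1_{[-C,C)}(y)\quad(0\le j\le t),\qquad
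g_{t+1}=g_{t+2}=1_{[0,1]}.
\]
The average in the theorem is then
\begin{equation}\label{target}
\int_{\R^2}(g_0-1_{[-C,C)})(\psi_0\zeta)\prod_{j=1}^rg_j(\psi_j\zeta)\,d\zeta .
\end{equation}
Implied constants in this section may depend on $\kappa$ and on the forms, but
not on $S$.

\subsection{Cauchy--Schwarz inequalities}

The two lemmas of this subsection are versions of the generalized von Neumann
theorem of Green and Tao \cite[Appendices B and C]{GT10}. For a bounded real
function $g$ of compact support, write $\|g\|$ for its norm in $L^{2^s}(\R)$.
For $0<\rho\le1$ define $[g]_\rho\ge0$ by
\begin{equation}\label{local}
[g]_\rho^{2^s}=\int_\R\E_{y^0,y^1\in[0,\rho]^s}\prod_{\omega\in\{0,1\}^s}
g(b+y_1^{\omega_1}+\dots+y_s^{\omega_s})\,db .
\end{equation}

\begin{lemma}\label{lem_vn}
Fix nonzero, pairwise independent linear forms $\lambda_0,\dots,\lambda_m$ on
$\R^d$, with $m\le s$ and with common kernel $\{0\}$. For bounded real functions
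$f_i$ supported in $[-C,C]$, and uniformly in $\rho\in(0,1]$,
\[
\Big|\int_{\R^d}\prod_{i=0}^mf_i(\lambda_iz)\,dz\Big|\ll[f_0]_\rho
\prod_{i=1}^m\|f_i\| .
\]
\end{lemma}

\begin{proof}
Choose vectors $\mathbf v_1,\dots,\mathbf v_s$ with $\lambda_0\mathbf v_k=1$ for
all $k$ and $\lambda_k\mathbf v_k=0$ for $1\le k\le m$. The integrand is
supported in a fixed bounded set. So for a large fixed ball $\mathcal B$ the
integral equals
\[
\int_{\mathcal B}\E_{y\in[0,\rho]^s}\prod_{i=0}^mH_{i,z}(y)\,dz,\qquad
H_{i,z}(y)=f_i\Big(\lambda_i\Big(z+\sum_ky_k\mathbf v_k\Big)\Big).
\]
For $i\ge1$, $H_{i,z}$ does not depend on $y_i$. Apply \eqref{gcs} with
$H_{0,z}$ at the vertex $0$, with $H_{i,z}$ at the $i$-th unit vector, and with
$1$ at the other vertices. The inner average is then at most
\[
\|H_{0,z}\|_\square\prod_{i\ge1}\big(\E_y|H_{i,z}(y)|^{2^s}\big)^{1/2^s}
\]
in absolute value. Now use H\"older's inequality on $\mathcal B$, noting that
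$m+1\le2^s$. Since each $\lambda_i$ is nonzero,
$\int_{\mathcal B}\|H_{0,z}\|_\square^{2^s}dz\ll[f_0]_\rho^{2^s}$ and
$\int_{\mathcal B}\E_y|H_{i,z}|^{2^s}dz\ll\|f_i\|^{2^s}$.
\end{proof}

\begin{definition}
A function $\nu\ge0$, depending on $S$, is \defin{tame} if it is a finite sum
$\sum_{k\ge0}\nu^{(k)}$ of bounded real functions supported in $[-C,C]$ such
that, for some $\rho\in(0,1]$,
\[
[\nu^{(k)}]_\rho^{2^s}\ll2^{-k/2},\qquad\|\nu^{(k)}\|\ll(k+1)^{O(1)}.
\]
\end{definition}

\begin{lemma}\label{lem_weighted}
Suppose that $g_j\le\nu_j$ for $1\le j\le r$, where each $\nu_j$ is tame. Let $f$
be real, supported in $[-C,C]$, and $O(1)$. Then
\[
\Big|\int_{\R^2}f(\psi_0\zeta)\prod_{j=1}^rg_j(\psi_j\zeta)\,d\zeta\Big|^{2^r}
\ll[f]_1^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose $\mathbf v_j\in\R^2$ with $\psi_j\mathbf v_j=0$ and
$\psi_0\mathbf v_j=1$. Then $\psi_j\mathbf v_k\ne0$ for $j\ne k$. For
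$h\in\R^i$ and $\omega\in\{0,1\}^i$ put
$\zeta_\omega=\zeta+\sum_{k\le i}\omega_kh_k\mathbf v_k$. Define
\[
T_i=\int_{\R^{2+i}}\prod_{\omega\in\{0,1\}^i}\Big(f(\psi_0\zeta_\omega)
\prod_{1\le j\le i}\nu_j(\psi_j\zeta_\omega)^{1/2}\prod_{j>i}g_j(\psi_j\zeta_\omega)
\Big)\,d\zeta\,dh .
\]
We have to bound $T_0$.

In $T_{i-1}$, the factor $\prod_\omega g_i(\psi_i\zeta_\omega)$ depends only on
$h$ and on $b=\psi_i\zeta$. It is at most
\[
\mathcal N(b,h)=\prod_{\omega\in\{0,1\}^{i-1}}\nu_i\Big(b+\sum_{k<i}\omega_kh_k
\psi_i\mathbf v_k\Big).
\]
Integrate the other factors in the direction $\mathbf v_i$, and then apply
Cauchy--Schwarz in $(b,h)$ with the weight $\mathcal N$. Expanding the square
gives
\[
|T_{i-1}|^2\ll T_i\int\mathcal N(b,h)\,db\,dh .
\]
In the last integral, replace each copy of $\nu_i$ by the sum of its pieces. At
most $(k+1)^s$ terms have largest index $k$. Apply Lemma \ref{lem_vn} to each of
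them, with a piece of index $k$ as $f_0$. With $\delta=2^{-s-1}$ we get
$\int\mathcal N\ll\sum_k(k+1)^{O(1)}2^{-\delta k}\ll1$. Hence
$|T_0|^{2^r}\ll T_r$.

Since $\psi_j\zeta_\omega$ does not depend on $\omega_j$, the square roots in
$T_r$ occur in equal pairs. So its integrand consists of $2^r$ copies of $f$ and
$2^{r-1}$ copies of each $\nu_j$, evaluated at $s$ linear forms in $(\zeta,h)$.
These forms have common kernel $\{0\}$. They are pairwise independent: for
different $j$ their $\zeta$-parts are independent, and for the same $j$ they
have equal $\zeta$-parts and different $h$-parts. Expand the $\nu_j$ again. In
Lemma \ref{lem_vn} we may take as $f_0$ either a piece of largest index or a copy
of $f$. Thus
\[
T_r\ll\sum_k(k+1)^{O(1)}\min\big(2^{-\delta k},[f]_1\big)\ll[f]_1^{1/2}.\qedhere
\]
\end{proof}

\subsection{A majorant for the primes}

We use Selberg's sieve expanded in Ramanujan sums, in the manner of the
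enveloping sieve of \cite{RR01}.

\begin{lemma}\label{lem_majorant}
Each of $g_1,\dots,g_r$ has a tame majorant.
\end{lemma}

\begin{proof}
The function $1_{[0,1]}$ is itself tame, so let $1\le j\le t$. Put
$\eta=\kappa/(40\cdot2^s)$ and $R=X^\eta$. In this proof $q$ denotes a squarefree
integer.

\emph{The sieve.} Let $\chi_p(n)=-1$ if $p\mid n$ and $\chi_p(n)=1/(p-1)$
otherwise, and put $\chi_q=\prod_{p\mid q}\chi_p$. The mean of $\chi_p$ is $0$,
the mean of $|\chi_p|$ is $2/p$, and
\begin{equation}\label{square}
\chi_p^2=\frac1{p-1}-\frac{p-2}{p-1}\chi_p .
\end{equation}
Let $\mathfrak S=\sum_{q\le R}1/\varphi(q)$, so that $\mathfrak S\ge\log R$, and
define
\[
\beta(n)=\mathfrak S^{-1}\Big(\sum_{q\le R}\chi_q(n)\Big)^2 .
\]
If $n>R$ is prime then $\beta(n)=\mathfrak S\ge\eta\log X$.

By \eqref{square}, $\chi_{q_1}\chi_{q_2}$ is a sum of multiples of
$\chi_{m_0m_1m_2}$, one for each way of writing $(q_1,q_2)=dm_0$, where
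$m_i=q_i/(q_1,q_2)$. The coefficient is at most $1/\varphi(d)$ in absolute
value. A given $q$ has at most $\tau(q)^2$ factorizations $m_0m_1m_2$. Summing
over $d\le R$, we obtain
\[
\beta=\sum_{q\le R^2}w_q\chi_q,\qquad|w_q|\le\tau(q)^2,\qquad\sum_q|w_q|\le R^6 .
\]
Define
\[
\nu^{(k)}(y)=\eta^{-1}1_{[-C,C)}(y)\sum_{2^k\le q<2^{k+1}}w_q\,
\chi_q\big(\fl{\xi(u_j+\ell y)}\big),
\]
which vanishes unless $2^k\le R^2$. By \eqref{scales}, the integers
$\fl{\xi(u_j+\ell y)}$ lie in $(R,X]$. So $\nu=\sum_k\nu^{(k)}\ge g_j$.

\emph{Reduction to complete sums.} Define $\rho$ by
$\rho\ell\xi'(u_j)=X^{\kappa/4}$. Then $\rho\le X^{-3\kappa/4}$. For
$-C\le b<C-s\rho$ and $0\le y\le s\rho$, Taylor's formula, \eqref{xi} and
$X_j\ge X^{2\kappa}$ give
\[
\xi(u_j+\ell(b+y))=x_b+H_b\,y/\rho+O(X^{-\kappa}),
\]
where $x_b$ and $H_b\asymp X^{\kappa/4}$ do not depend on $y$. Consider the inner
average in \eqref{local} for $g=\nu^{(k)}$. We change it in three steps.
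\begin{itemize}
\item Drop the term $O(X^{-\kappa})$. This affects the integer parts with
probability $O(X^{-\kappa})$.
\item Replace the variables $H_by_i^0/\rho$ and $H_by_i^1/\rho$ by uniform
variables on $[0,\fl{H_b})$. This costs $O(X^{-\kappa/4})$ in total variation.
Condition on their fractional parts, and call their integer parts $n_i^0,n_i^1$.
\item Expand the product as a sum over tuples $(q_\omega)$. Let
$q^*\le R^{2\cdot2^s}$ be the least common multiple of a tuple. Replace the
$n_i^0,n_i^1$ by uniform residues modulo $q^*$, at a cost $O(q^*X^{-\kappa/4})$
in total variation.
\end{itemize}
The total error is
\[
O\big(R^{8\cdot2^s}X^{-\kappa/4}\big)=O(X^{-\kappa/20})=O(R^{-2})=O(2^{-k}).
\]
The remaining $b$ at which the integrand of \eqref{local} is nonzero form a set
of measure $O(\rho)$, and contribute no more than this. We are left with complete
averages
\begin{equation}\label{complete}
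\E_{n^0,n^1\bmod q^*}\prod_\omega\chi_{q_\omega}
(b_\omega+n_1^{\omega_1}+\dots+n_s^{\omega_s}),\qquad b_\omega\in\Z,
\end{equation}
with coefficients $\prod_\omega\eta^{-1}w_{q_\omega}$. For a given $q^*$, the
absolute values of these coefficients add up to $O(\tau(q^*)^{3\cdot2^s})$.

\emph{The two bounds.} The average \eqref{complete} factors over the primes
$p\mid q^*$. If $p$ divides just one $q_\omega$, its factor is $0$. Otherwise its
factor is at most $(2/p)^2$ in absolute value, because $|\chi_p|\le1$ and the
arguments at two different vertices are independent and uniform modulo $p$.
Therefore
\[
[\nu^{(k)}]_\rho^{2^s}\ll2^{-k}+\sum_{q^*\ge2^k}
\frac{\tau(q^*)^{O(1)}}{(q^*)^2}\ll2^{-k/2}.
\]
The same three steps apply to
$\|\nu^{(k)}\|^{2^s}=\int\E_{y\in[0,\rho]}\,\nu^{(k)}(b+y)^{2^s}db$. Now all
$2^s$ arguments coincide, and the factor at each $p\mid q^*$ is at most $2/p$ in
absolute value. Since these primes are below $2^{k+1}$,
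\[
\|\nu^{(k)}\|^{2^s}\ll\prod_{p<2^{k+1}}\big(1+O(1/p)\big)\ll(k+1)^{O(1)}.\qedhere
\]
\end{proof}

\subsection{Uniformity of the primes after a change of variable}

Put $M=\lceil\ell X^{1-\kappa/2}\rceil$ and $N=2CM$. Divide $[-C,C)$ into $N$
intervals of length $1/M$. Let $f_0,\dots,f_{N-1}$ be the averages of $g_0-1$ on
them. Let $f$ be the step function with these values, extended by zero. The
$f_i$ measure the fluctuations of the primes in intervals of length about
$X^{\kappa/2}$.

\begin{lemma}\label{lem_uniform}
We have $f=O(1)$ and $[f]_1=o(1)$.
\end{lemma}

To prove this we need to extend a nilsequence from the integers to the real
line. The construction adapts the lifting through the group of polynomial maps
in \cite[Appendix C]{GTZ12}.

\begin{lemma}[Suspension]\label{lem_suspension}
For each nilmanifold $G/\Gamma$ there are a nilmanifold
$\widetilde G/\widetilde\Gamma$ and an element $Z$ of the Lie algebra of
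$\widetilde G$ with the following property. Let $\phi:\R\to[0,1]$ be Lipschitz
and supported in $[0,1]$. Let $g\in G$, $y\in G/\Gamma$, and let $\Phi$ have
Lipschitz norm at most $1$. Then there are $\tilde y$ and $\widetilde\Phi$ such
that
\[
\sum_{i\in\Z}\phi(w-i)\Phi(g^iy)=\widetilde\Phi(\exp(wZ)\tilde y)\qquad
\text{for all }w\in\R .
\]
The Lipschitz norm of $\widetilde\Phi$ is bounded in terms of $\phi$ and
$G/\Gamma$ only.
\end{lemma}

\begin{proof}
Let $G_{k+1}$ be trivial. Let $\mathfrak p$ be the space of polynomials
$\sum_{i=0}^k\binom uiZ_i$ in a real variable $u$, with $Z_i\in\mathfrak g_i$.
Using $u^i$ instead of $\binom ui$ gives the same space. It is closed under
translation and under the pointwise bracket. So $\mathcal P=\exp\mathfrak p$ is
a connected, simply connected nilpotent Lie group of maps $\R\to G$. Put
$\widetilde G=\R\times\mathcal P$, with the product
\[
(w,p)(w',p')=\big(w+w',\ p(\cdot-w')\,p'\big).
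\]
This group is nilpotent. Indeed, let $\mathfrak p^{(m)}$ be spanned by the $u^iZ'$
with $Z'\in\mathfrak g_j$, $j\ge\max(i,1)$ and $2j-i\ge m$. Then
$\mathfrak p^{(1)}=\mathfrak p$ and $\mathfrak p^{(2k+1)}=0$. Differentiation and
brackets with $\mathfrak p$ both map $\mathfrak p^{(m)}$ into
$\mathfrak p^{(m+1)}$.

Let $\mathcal P_\Gamma=\{p:p(\Z)\subseteq\Gamma\}$ and
$\widetilde\Gamma=\Z\times\mathcal P_\Gamma$. This subgroup is discrete, since
$p$ is determined by $p(0),\dots,p(k)$. To see that it is cocompact, suppose that
$p\in\mathcal P$ equals the identity at $0,\dots,i-1$. Then $p(i)\in G_i$, so
$p(i)=b\gamma$ with $\gamma\in\Gamma\cap G_i$ and $b$ in a fixed compact subset of
$G_i$. The map $b^{-\binom ui}p(u)\gamma^{-\binom ui}$ belongs to $\mathcal P$ and
equals the identity at $0,\dots,i$. Doing this for $i=0,\dots,k$ writes any $p$
as an element of a fixed compact set times an element of $\mathcal P_\Gamma$. So
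$\mathcal P_\Gamma$ is cocompact in $\mathcal P$, and $\widetilde\Gamma$ is
cocompact in $\widetilde G$.

The function
\[
\widetilde\Phi(w,p)=\sum_{i\in\Z}\phi(w-i)\Phi(p(i)\Gamma)
\]
is invariant under right multiplication by $\widetilde\Gamma$. On a compact set
only boundedly many $i$ contribute, and the maps $p\mapsto p(i)$ are smooth. This
gives the Lipschitz bound. Finally, write $y=g'\Gamma$ and $p(u)=g^ug'$. Take
$\tilde y=(0,p)\widetilde\Gamma$, and define $Z$ by $\exp(wZ)=(w,1)$. Then
$\exp(wZ)\tilde y=(w,p)\widetilde\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_uniform}]
Use the variable
\[
w(x)=CM+\frac M\ell\big(\xi^{-1}(x)-u_0\big),
\]
with inverse $x(w)$. Then $f_i=\int_i^{i+1}(F(x(w))-1)\,dw$. Put
$\Delta=\ell\xi'(u_0)/M$, so that $\Delta\gg X^{\kappa/2}$ and
$N\Delta\ge\ell X\ge X^{3/4}$. For $0\le w\le N$ we have
\begin{equation}\label{w}
x\sim X,\qquad w'(x)=\frac{1+O(\ell\log X)}\Delta,\qquad
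w'''(x)\ll X^{-2-\kappa/2}.
\end{equation}
Fix $\varepsilon\in(0,1]$. By Brun--Titchmarsh, for large $X$,
\begin{equation}\label{bt}
\int_UF(x(w))\,dw\ll\varepsilon\qquad\text{for every interval }U\subseteq[0,N]
\text{ of length }\varepsilon,
\end{equation}
with a constant independent of $\varepsilon$. In particular $f=O(1)$.

We next show that
\begin{equation}\label{discrete}
\|(f_i)\|_{U^s(\Z)}^{2^s}=o(N^{s+1}).
\end{equation}
Suppose not. By Theorem \ref{thm_gtz}, along some sequence of squares with
$X\to\infty$ we have $|\sum_if_i\Phi(g^iy)|\ge\delta'N$. Here $\delta'>0$ and
the nilmanifold are fixed, and $\Phi$ has Lipschitz norm at most $1$. Take $\phi$
as in Lemma \ref{lem_suspension}, equal to $1$ on
$[\varepsilon,1-\varepsilon]$, and put $\Psi(w)=\sum_i\phi(w-i)\Phi(g^iy)$. By
\eqref{bt}, for a small fixed $\varepsilon$,
\begin{equation}\label{large}
\Big|\int_0^N\big(F(x(w))-1\big)\Psi(w)\,dw\Big|\ge\delta'N/2 .
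\end{equation}
The function $\Psi$ is bounded by $1$ and has a bounded Lipschitz constant. By
\eqref{w}, the integral equals
\[
\Delta^{-1}\sum_{x(0)<n\le x(N)}(F(n)-1)\Psi(w(n))+o(N).
\]
Cut the range of summation into blocks $(Y,Y+H]$ with $H=\fl{X^{2/3}}$. The
incomplete block contributes $O(H\log X)=o(N\Delta)$ to the sum. On each complete
block write
\[
F-1=(F-\Lambda)+(\Lambda-\Lambda_Y^\sharp)+(\Lambda_Y^\sharp-1).
\]
\begin{itemize}
\item The first term is supported on proper prime powers. It contributes
$O(X^{1/2}\log^2X)=o(H)$.
\item By \eqref{w}, $w(n)=Q(n)+O(X^{-\kappa/2})$ on the block, where $Q$ is a
quadratic polynomial. Replacing $w(n)$ by $Q(n)$ in the second term costs
$O(HX^{-\kappa/2}\log X)$. By Lemma \ref{lem_suspension} and Theorem
\ref{thm_mstt}, this term contributes $o(H)$.
\item On an interval of length $\fl{X^{\kappa/4}}$, the function $\Psi(w(n))$
varies by $O(X^{-\kappa/4})$, and $\Lambda_Y^\sharp$ has mean $1+o(1)$ by the
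fundamental lemma. So the third term contributes $o(H)$.
\end{itemize}
There are $O(N\Delta/H)$ blocks, so the integral in \eqref{large} is $o(N)$. This
contradiction proves \eqref{discrete}.

It remains to return to the step function. By \eqref{local},
\[
[f]_1^{2^s}=\int_{\R^{1+s}}\prod_\omega f(b+\omega\cdot h)\prod_{i=1}^s
(1-|h_i|)_+\,db\,dh .
\]
The last product is the Fourier transform of a probability density. So it
suffices to bound the integral with this product replaced by
$e^{i\alpha\cdot h}$, uniformly in $\alpha$. Fix the fractional parts of $Mb$ and
of the $Mh_i$. The sum over their integer parts is a Gowers inner product of
translated and modulated copies of $(f_i)$, up to a factor of modulus $1$. By the
Gowers--Cauchy--Schwarz inequality,
\[
[f]_1^{2^s}\le M^{-s-1}\|(f_i)\|_{U^s(\Z)}^{2^s}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_key}]
Fix the second coordinate of $\zeta$ in \eqref{target}. As a function of
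$y=\psi_0\zeta$, the product $\prod_{j\ge1}g_j(\psi_j\zeta)$ is a step function
of size $O(\log^tX)$ with $O(\ell X^{1-\kappa}\log X)$ jumps. The function
$g_0-1_{[-C,C)}-f$ is $O(\log X)$, and it has mean zero on each of our $N$
intervals of length $1/M$. So when we replace $g_0-1_{[-C,C)}$ by $f$, only the
intervals containing a jump matter. The error is
\[
O\big(\ell X^{1-\kappa}M^{-1}\log^{t+2}X\big)=o(1).
\]
The resulting integral is $o(1)$ by Lemmas \ref{lem_weighted},
\ref{lem_majorant} and \ref{lem_uniform}.
\end{proof}

\section{Families containing prime-representing functions}

We now prove parts 2 and 3 of Theorem B.

\begin{theorem}\label{thm_dense}
\begin{enumerate}
\item[(i)] The Mills exponents in any nonempty open subinterval of $(1,\infty)$
form a set of Hausdorff dimension one.
\item[(ii)] Let $c>1$. In any nonempty open subinterval of $(0,\infty)$, the
numbers $B$ such that $\fl{BA^{c^n}}$ is prime-representing for some $A>1$ form
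a set of Hausdorff dimension one.
\end{enumerate}
\end{theorem}

\subsection{The two families}

Let $T(v,d)=(\gamma v+d,d)$. The first coordinate of $T^n(v,d)$ is
\[
\psi_n(v,d)=\gamma^nv+(1+\gamma+\dots+\gamma^{n-1})d .
\]
For $\gamma\ge1$, the forms $\psi_1,\psi_2,\dots$ and the two coordinate forms
are pairwise independent. We restrict $d$ to a compact interval $J$ of positive
length.
\begin{itemize}
\item In case (i) take $\xi=\exp\exp$, $\gamma=1$, $J\subset(0,\infty)$ and
$c(d)=\exp d$. Then $\xi(\psi_n(v,d))=A^{c(d)^n}$ with $A=\xi(v)$.
\item In case (ii) take $\xi=\exp$, $\gamma=c$, any $J$, and $c(d)=c$. Then
$\xi(\psi_n(v,d))=BA^{c^n}$ with $B=\exp(-d/(c-1))$ and $A=\xi(v)/B$.
\end{itemize}
In both cases, for $d\in J$,
\begin{equation}\label{size}
\log\xi(\psi_n(v,d))=c(d)^n\log\xi(v)+O_n(1).
\end{equation}
Let $c_1=\min_Jc(d)>1$. Fix $\beta\in(1,c_1)$ and an integer $m$ with
$c_1^m>4\beta$, and put
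\[
W(z)=\prod_{j=1}^mP(\psi_jz).
\]
Implied constants may now depend on all these choices.

\begin{definition}
Let $S=(v_0,d_0)+[0,\ell]^2$. Its \defin{height} is $Y=\xi(v_0)$ and its
\defin{shadow} is $[d_0,d_0+\ell]$. The square is \defin{admissible} if its
shadow lies in $J$ and $\frac12<\ell Y^\beta<2$. It is \defin{good} if moreover
$\E_SW>\frac12$.
\end{definition}

\subsection{From one good square to the next}

\begin{lemma}\label{lem_step}
Let $S=z_0+[0,\ell]^2$ be admissible, with sufficiently large height $Y$. Let $V$
be either $W$ or the constant $1$, and suppose that $\E_SV>\frac12$. Put
$Y'=\xi(\psi_mz_0)$. Then there is a finite family of good squares
$S'\subseteq T^mS$, of heights $(1+o(1))Y'$, such that:
\begin{enumerate}
\item $V>0$ everywhere on each $T^{-m}S'$;
\item their shadows have disjoint interiors and total length at least
$\ell(\log Y)^{-2m-1}$.
\end{enumerate}
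\end{lemma}

\begin{proof}
Let $m<n\le2m$ and $X=\xi(\psi_nz_0)$. By \eqref{size} and the choice of $m$, we
have $\log X\asymp\log Y$ and $\ell\ge X^{-1/4}$. For $1\le j<n$ we also have
\[
\ell\,\xi(\psi_jz_0)\gg Y^{c_1-\beta},\qquad\xi(\psi_jz_0)\ll X^{1/c_1}.
\]
So \eqref{scales} holds, with a small fixed $\kappa$, when $\psi_n$ is the
distinguished form and the other forms are any of $\psi_1,\dots,\psi_{n-1}$.
Applying Theorem \ref{thm_key} for $n=2m,2m-1,\dots,m+1$ gives
\begin{equation}\label{mass}
\E_{T^mS}\,(V\circ T^{-m})\,W=\E_S\,V\prod_{n=m+1}^{2m}P\circ\psi_n=\E_SV+o(1).
\end{equation}

Tile the plane by a grid of closed squares of side $\ell'=(Y')^{-\beta}$. Keep
the squares $S'\subseteq T^mS$ such that none of the functions
$\xi\circ\psi_j$, $1\le j\le m$, takes an integer value on $T^{-m}S'$. They have
height $(1+o(1))Y'$ and are admissible. The function $V\circ T^{-m}$ is constant
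on each of them.

Any other grid square meeting $T^mS$ meets its boundary or one of
$O(\ell Y'\log Y')$ segments of length $O(\ell)$. So these squares cover a
proportion $O(\ell'Y'\log Y')=O((Y')^{1-\beta}\log Y')$ of $T^mS$. The integrand
on the left of \eqref{mass} is $O(\log^{2m}Y)$, so they contribute $o(1)$.

The kept squares which are not good contribute at most $\frac12\E_SV$. Hence the
good kept squares on which $V\circ T^{-m}>0$ contribute at least
$\frac12\E_SV-o(1)\ge\frac15$. Their number is therefore
$\gg(\ell/\ell')^2(\log Y)^{-2m}$. At most $O(\ell/\ell')$ of them have the same
shadow. Select one square for each shadow that occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dense}]
Lemma \ref{lem_step} with $V=1$ provides a good square $S_0$ of arbitrarily
large height. Apply the lemma with $V=W$ to $S_0$, then to each of the resulting
squares, and so on. The shadows form a tree of intervals without leaves.

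At each step the height is raised to a power which is at least $4$ and at most a
constant. So the tree is $(K_i)$-thick with $\log K_i=O(i)$. Hence
$\log D_i=O(i^2)$, and we can take $r_i$ with $\log(1/r_i)\gg4^i$. By Theorem
\ref{thm_tree}, the limit set is a subset of $J$ of dimension one.

Let $d$ belong to the limit set, and let $S_0,S_1,\dots$ be the squares along a
corresponding branch. The compact sets $T^{-im}S_i$ decrease, so they have a
common point $z$. Since $T$ preserves the second coordinate, $z=(v,d)$ for some
$v$. For each $i\ge0$ we have $T^{im}z\in T^{-m}S_{i+1}$, and so $W(T^{im}z)>0$.
This says that $\fl{\xi(\psi_nz)}$ is prime for every $n\ge1$. We have $A>1$
because the height of $S_0$ is large.

Finally, the interval $J$ was arbitrary, and the maps $d\mapsto\exp d$ and
$d\mapsto\exp(-d/(c-1))$ preserve Hausdorff dimension.
\end{proof}

\end{document}
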